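\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Ultraviolet Finite Quantum Field Theory\\ on Locally Noncommutative Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\SP}[1]{\langle{#1}\rangle}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
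\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We construct a locally noncommutative spacetime on which all star products of all Wightman fields exist without renormalization. The product is a Rieffel deformation for a continuous action which induces the smooth, compactly supported Poisson structure of Heller, Neumaier and Waldmann. The corresponding Euclidean $P(\phi)$ models exist non-perturbatively at weak coupling in every even dimension and have no UV/IR mixing. In dimension at least four no Lipschitz action with an open orbit has the same finiteness property: for such actions the planar tadpole diverges in a generic state.
\end{abstract}

\section{Introduction}

Snyder \cite{snyder} introduced noncommuting coordinates in the hope of removing the ultraviolet divergences of quantum field theory. For the Weyl-Moyal product this hope fails in two ways. The planar graphs diverge as before \cite{filk}, and the non-planar graphs turn ultraviolet divergences into infrared singularities \cite{mvs}. Both effects persist for general translation invariant products \cite{glv} and for isospectral deformations of curved spaces \cite{gayral}, and it has been argued that finiteness is tied to compactness of spacetime \cite{cdp}. The known remedies change something else. One keeps only finitely many modes \cite{gkp}, modifies the propagator \cite{gw,su}, or replaces the product of the algebra by a smeared product of fields at independent quantum points \cite{bdfp}.

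Bahns and Waldmann \cite{bw} proposed to confine the noncommutativity to small distances, and Heller, Neumaier and Waldmann \cite{hnw} gave a $C^*$-algebraic version of this proposal. In their model $\R^d$ acts on each tangent space, by translations near the origin and trivially outside a ball $B$. Rieffel's deformation \cite{rieffel} and the exponential map then give every point $p$ of spacetime an associative product $\star_p$, which is noncommutative only near $p$. The functional $\delta_p$ deforms into a state $\omega_p$ \cite{bw,knw}. Hence the natural counterpart of the interaction density $\phi(p)^n=\delta_p(\phi\cdots\phi)$ is
\begin{equation}\label{eq:vertex}
\omega_p(\phi\star_p\cdots\star_p\phi).
\end{equation}
The construction of quantum field theories on these spacetimes, and the effect of varying the action, are left as open problems in \cite{hnw}.

In this paper we determine whether \eqref{eq:vertex} can be finite. The answer depends on the action, and not just on its Poisson structure or on the deformed $C^*$-algebra.
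\begin{enumerate}
\item Let $d\ge4$. For every action generated by bounded Lipschitz vector fields which are independent at the origin, the planar tadpole of the Euclidean free field diverges in a generic state (Theorem~\ref{thm:nogo}). For the action of \cite{hnw} it diverges in every state defined by a Schwartz vector.
\item There is a continuous action, smooth off the sphere $\partial B$, with the same Poisson structure and the same $C^*$-algebra as in \cite{hnw}, for which \eqref{eq:vertex} is a well-defined operator for all $n$ and \emph{all} Wightman fields, free or interacting and of any spin (Theorems~\ref{thm:main} and~\ref{thm:wightman}). No subtraction is needed, not even normal ordering. The Dyson series of every polynomial interaction is finite in each order.
\item For the same action, the Euclidean $P(\phi)$ models exist in infinite volume at weak coupling. They are Euclidean invariant and non-Gaussian, and they cluster exponentially (Theorem~\ref{thm:euclid}).
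\end{enumerate}

Thus an associative deformation can by itself make four-dimensional field theory finite, with the usual propagator and on a non-compact spacetime. We know of no earlier example. The quantization map is injective on functions on $B$. For functions supported in a prescribed compact subset of $B$ it equals that of \cite{hnw}, at all frequencies, and on arbitrary smooth functions it is as close to it in operator norm as one wishes. The price is that the action is not Lipschitz at $\partial B$, which is unavoidable by the first result. As in \cite{bdfp}, Lorentz invariance is broken.

The mechanism is the following. In the Weyl calculus a mode of high frequency is a long dipole. If one end is held near the origin by the state, the midpoint is far away, that is, close to $\partial B$. So the ultraviolet behaviour of \eqref{eq:vertex} is decided by the action near $\partial B$. There we conjugate the action by a symplectic diffeomorphism which is uniformly small but oscillates rapidly in spacelike directions. A quantum field does not resolve such oscillations and only sees their average, which is a smoothing operator. The oscillations resemble Nash's corrugations \cite{nash}, and it is classical that measure preserving maps approximate Markov operators weakly \cite{brown}. Here we need an approximation which is symplectic, microlocal and compatible with the operator norm.

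Section~\ref{sec:products} fixes the deformed products and the norms used for test functions. Section~\ref{sec:nogo} proves the divergence for Lipschitz actions, Section~\ref{sec:construction} constructs the new action, and Section~\ref{sec:fields} applies it to quantum fields. The appendix adapts a standard cluster expansion to our interactions.

\section{Deformed Products from Actions with an Open Orbit}
\label{sec:products}

In this section we express the deformed product through the Weyl calculus. Throughout, $d\ge2$ is even, $\Theta$ is a real invertible skew-symmetric $d\times d$ matrix, $B_r(c)$ is an open ball, $B=B_1(0)$ and $\SP{y}=(1+|y|^2)^{1/2}$. The letters $c$ and $C$ also stand for positive constants which may change from line to line.

Let $\Op$ be the Weyl quantization for $[q^\mu,q^\nu]=\I\Theta^{\mu\nu}$ in the Schr\"odinger representation $\mathcal H$, with Schwartz space $\cS\subseteq\mathcal H$. We use the following standard facts, see \cite{folland,groechenig}. For $\psi,\psi'\in\cS$ there is a Wigner function $W(\psi',\psi)\in\cS(\R^d)$ with
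\[
\SP{\psi',\Op(F)\psi}=\int F\,W(\psi',\psi)\,\D y .
\]
Let $\psi_z$ be the Weyl translate of $\psi$ by $z\in\R^d$, and put $W^{y,\eta}(u)=\E^{\I\eta\cdot u}W(u-y)$. Then, up to a constant of modulus one,
\begin{equation}\label{eq:dipole}
W(\psi'_z,\psi_w)=W(\psi',\psi)^{y,\eta},\qquad y=\tfrac12(z+w),\quad \eta=\Theta^{-1}(z-w).
\end{equation}
For a suitable multiple $Dz$ of Lebesgue measure and every unit vector $\psi\in\cS$,
\begin{equation}\label{eq:resolution}
\int|\psi_z\rangle\langle\psi_z|\,Dz=1 .
\end{equation}
A distribution $\varphi\in\cS'$ lies in $\mathcal H$ (in $\cS$) if and only if $\SP{\psi_z,\varphi}$ is square integrable (rapidly decreasing) in $z$. Every Schwartz function is a series in the $W(h_a,h_b)$ with rapidly decreasing coefficients, where $(h_a)$ is the Hermite basis. Finally, the Hilbert-Schmidt norm of $\Op(F)$ is a multiple of $\norm{F}_{L^2}$, and the Calder\'on-Vaillancourt theorem gives $\norm{\Op(F)}\le C\norm{F}_{C^k}$ for some $k=k(d)$.

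Let $\alpha$ be a continuous action of $\R^d$ on $\R^d$. Rieffel's product of two bounded functions which are smooth vectors for $\alpha$ is
\[
f\star g=(2\pi)^{-d}\iint(f\circ\alpha_{\Theta u/2})(g\circ\alpha_v)\,\E^{\I u\cdot v}\,\D u\,\D v ,
\]
and these functions complete to a $C^*$-algebra $\mathcal A$ \cite{rieffel}. The orbit map $\Gamma(y)=\alpha_y(0)$ intertwines $\star$ with the Weyl-Moyal product. Therefore
\[
Q(f)=\Op(f\circ\Gamma)
\]
defines a representation of $\mathcal A$. As a map $\cS\to\cS'$, the operator $Q(f)$ makes sense for every bounded continuous $f$, and
\[
\SP{\psi',Q(f)\psi}=\int f\;\Gamma_*W(\psi',\psi),
\]
where $\Gamma_*W$ is the image of the measure $W\,\D y$. Each unit vector $\psi\in\cS$ gives a state $\omega(f)=\SP{\psi,Q(f)\psi}$. A Gaussian $\psi$ gives the deformation of $\delta_0$ constructed in \cite{knw}.

The action $\alpha^0$ of \cite[Lemma~2.1]{hnw} is obtained from an $\mathrm O(d)$-equivariant diffeomorphism $\Gamma_0:\R^d\to B$, which is the identity on $B_{1/2}(0)$ and satisfies
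\[
\Gamma_0(y)=\Big(1-\frac1{\log r}\Big)\frac yr\qquad\text{for large }r=|y| .
\]
One sets $\alpha^0_v(\Gamma_0(y))=\Gamma_0(y+v)$ and $\alpha_v^0=\id$ outside $B$. This action is smooth, and $\theta=\Gamma_{0*}\Theta$ extends by zero to a smooth Poisson structure. We write $Q_0$ and $\mathcal A_0$ for the associated objects. For large $r$,
\begin{equation}\label{eq:Gamma0}
|\partial^\beta\Gamma_0(y)|\le C_\beta r^{-|\beta|},\quad
\norm{D\Gamma_0(y)^{-1}}\le r\log^2r,\quad
\det D\Gamma_0(y)\le \frac{r^{-d}}{\log^2 r}.
\end{equation}
All derivatives of $\Gamma_0^{-1}$ at $\Gamma_0(y)$ are polynomially bounded in $r$. So $\Gamma_{0*}$ maps $\cS(\R^d)$ continuously into the smooth functions with support in $\overline B$.

\begin{definition}
Let $\cK=-\cK$ be a closed cone of covectors with non-empty interior. For a finite measure $g$ on $\R^d$ and $N\in\mathbb N_0$ put
\[
\norm{g}_N^2=\int|\hat g(k)|^2\,\SP{k}^{-2}\SP{\dist(k,\cK)}^{2N}\,\D k .
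\]
By $\cF$ we denote the space of compactly supported integrable functions for which all these norms are finite.
\end{definition}

Thus $\norm{\cdot}_0$ is the $H^{-1}$-norm, and $\norm{g}_N\le C\norm{g}_{H^N}$. Each norm is invariant under complex conjugation and translations, and translations act continuously on $\cF$. For a mollifier $\rho_\epsilon\ge0$ we have $\norm{g*\rho_\epsilon}_N\le\norm g_N$ and $\norm{g*\rho_\epsilon-g}_N\to0$.

\begin{lemma}\label{lem:extension}
Let $U\subseteq\R^d$ be open, and let $u\in\mathcal D'(U^n)$ have no covector of $\cK^n$ in its wave front set. For each compact $L\subseteq U$ there are $C$ and $N$ with
\[
|u(g_1\otimes\cdots\otimes g_n)|\le C\norm{g_1}_N\cdots\norm{g_n}_N
\]
for all smooth $g_l$ supported in $L$. In particular, $u$ extends by mollification to $g_l\in\cF$ with support in $U$.
\end{lemma}
\begin{proof}
We may assume that $u$ has compact support. Then $\hat u$ is polynomially bounded, and rapidly decreasing in a conic neighbourhood of $\cK^n\setminus0$. Hence for large $N$
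\[
|\hat u(k)|\le C\SP{k}^{-n(d+1)}\SP{\dist(k,\cK^n)}^N\le C\prod_l\SP{k_l}^{-d-1}\SP{\dist(k_l,\cK)}^N .
\]
Now apply the Cauchy-Schwarz inequality in each variable.
\end{proof}

\section{Ultraviolet Divergences for Lipschitz Actions}
\label{sec:nogo}

In this section we show that the planar divergence of \cite{filk} survives for all sufficiently regular actions, isometric or not. Let $e_k(x)=\E^{\I k\cdot x}$. For the Euclidean free field of mass one, the expectation of $\omega(\phi\star\phi)$ is a constant multiple of
\[
\cT(\psi)=\int\norm{Q(e_k)\psi}^2\,\frac{\D k}{1+k^2}\in[0,\infty].
\]
This is the planar tadpole. By \eqref{eq:dipole} and \eqref{eq:resolution}, for any $\psi'\in\cS\setminus0$,
\begin{equation}\label{eq:tadpole}
\norm{\psi'}^2\,\cT(\psi)=c\,p\big(W(\psi',\psi)\big)^2,\qquad
p(W)^2=\int\norm{\Gamma_*W^{y,\eta(y)}}_0^2\,\D y,
\end{equation}
where $\eta(y)=2\Theta^{-1}y$.

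\begin{theorem}\label{thm:nogo}
Let $d\ge4$, and let $\alpha$ be generated by $d$ commuting bounded Lipschitz vector fields which are linearly independent at $0$. Then $\cT(\psi)=\infty$ for all $\psi$ outside a meagre subset of $\cS$.
\end{theorem}

We first study the orbit map. Let $X_u$ be the generator in direction $u$, and choose $L$ such that $X_u$ is $L|u|$-Lipschitz. Then $A(y)=D\Gamma(y)$ is given by $A(y)u=X_u(\Gamma(y))$. Since $\alpha_v$ is $\E^{L|v|}$-Lipschitz,
\begin{equation}\label{eq:gronwall}
|A(y')u|\le\E^{L|y-y'|}|A(y)u|\qquad\text{for all }y,y',u .
\end{equation}
So $A(y)$ is invertible, with singular values $0<a_1(y)\le\dots\le a_d(y)\le C$. Moreover,
\[
|X_v(\Gamma(y+tv))-X_v(\Gamma(y))|\le L|v|\E^{L|v|}|A(y)v|\qquad(0\le t\le1).
\]
For a small constant $\rho>0$ it follows that
\begin{equation}\label{eq:bilip}
\tfrac12|A(y)(u-u')|\le|\Gamma(y+u)-\Gamma(y+u')|\le2|A(y)(u-u')|
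\end{equation}
whenever $|u|,|u'|\le\rho$. We also take $\rho$ so small that $8\rho\norm{\Theta^{-1}}\le1$. Fix a smooth $\chi\ge0$ supported in $B_\rho(0)$ with $\chi=1$ on $B_{\rho/2}(0)$, and put
\[
s(y)=\norm{\Gamma_*\chi^{y,\eta(y)}}_0^2 .
\]
We call $y$ \emph{resonant} if $|A(y)^{-T}\eta(y)|\le2|\eta(y)|/a_2(y)$.

\begin{lemma}\label{lem:local}
Let $r\ge2$ and $|y|\le r$. Then $s(y)\ge cr^{-2}a_1(y)/a_2(y)$. If $y$ has distance at most $1$ from a resonant point, then $s(y)\ge cr^{-2}$.
\end{lemma}
\begin{proof}
Write $A=A(y)$ and $\eta=\eta(y)$. Suppose that $0<\delta\le1$ satisfies
\begin{equation}\label{eq:delta}
|\eta\cdot u|\le1\qquad\text{whenever }|u|\le2\rho\text{ and }|Au|\le\delta .
\end{equation}
Choose a smooth $\kappa\ge0$ supported in $B_{1/2}(0)$ with $\kappa(0)>0$ and $\hat\kappa\ge0$. The Fourier transform of $\kappa(\cdot/\delta)$ is at most $C\delta^{d-2}\SP{k}^{-2}$. Therefore
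\[
s(y)\ge c\,\delta^{2-d}\iint\kappa\Big(\frac{\Gamma(y+u)-\Gamma(y+u')}{\delta}\Big)\cos\big(\eta\cdot(u-u')\big)\chi(u)\chi(u')\,\D u\,\D u' .
\]
By \eqref{eq:bilip} and \eqref{eq:delta}, the cosine exceeds $\frac12$ on the support of the integrand. The integrand is bounded below on the set where $|u|,|u'|\le\rho/2$ and $|A(u-u')|\le c\delta$. As $\delta$ and the $a_i$ are bounded, we obtain
\[
s(y)\ge c\,\delta^{2-d}\prod_{i=1}^d\min(1,\delta/a_i)\ge c\min(1,\delta/a_1)\min(1,\delta/a_2).
\]
Since $|\eta|\le Cr$, the choice $\delta=ca_1/r$ always satisfies \eqref{eq:delta}. This gives the first claim. If $y'$ is resonant and $|y-y'|\le1$, then \eqref{eq:gronwall} gives, for $|u|\le2\rho$,
\[
|\eta\cdot u|\le|\eta(y')\cdot u|+\tfrac12\le Cr|Au|/a_2+\tfrac12 .
\]
So we may take $\delta=ca_2/r$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
By Fatou's lemma, $\cT^{1/2}$ and $p$ are lower semicontinuous seminorms with values in $[0,\infty]$. If $\cT$ were finite on a non-meagre set, it would be bounded on an open set, so $\cT^{1/2}$ would be continuous on $\cS$. Expanding $\chi$ in the $W(h_a,h_b)$ and using \eqref{eq:tadpole}, we would get $\int s=p(\chi)^2<\infty$. We show instead that
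\begin{equation}\label{eq:growth}
\int_{B_r(0)}s(y)\,\D y\ge c\,r^{d-3}\qquad\text{for large }r .
\end{equation}

Let $G=A^TA$, with orthonormal eigenvectors $v_i$ for the eigenvalues $a_i^2$. Then $|A^{-T}\eta|^2=\sum_i(\eta\cdot v_i)^2/a_i^2$. At a non-resonant point this forces $a_1<a_2/2$ and $\eta\cdot v_1\ne0$. We fix the sign of $v_1$ there by $\eta(y)\cdot v_1(y)>0$. Along a segment, parametrized by arc length, \eqref{eq:gronwall} gives $|\dot G(v_i,v_j)|\le2La_ia_j$ almost everywhere. If the segment contains no resonant point, then $v_1$ is Lipschitz along it and
\[
|\dot v_1|\le\sum_{j\ge2}\frac{|\dot G(v_1,v_j)|}{a_j^2-a_1^2}\le C\,\frac{a_1}{a_2}.
\]
By Lemma~\ref{lem:local}, a pair $y,y'\in B_r(0)$ with $|y-y'|\ge1$ therefore satisfies
\begin{equation}\label{eq:segment}
\int_{[y,y']}s\ge cr^{-2}
\end{equation}
if the segment $[y,y']$ contains a resonant point, or if $|v_1(y)-v_1(y')|\ge\frac12$. For resonant $y$ this covers all $y'$. For non-resonant $y$ it covers all $y'$ in the cone $\eta(y')\cdot v_1(y)\le-\frac12|\eta(y')|$, because $\eta(y')\cdot v_1(y')>0$. Hence \eqref{eq:segment} holds on a set of pairs of measure at least $cr^{2d}$. On the other hand,
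\[
\iint_{B_r(0)^2}\int_{[y,y']}s\le2r\int_0^1\iint_{B_r(0)^2}s\big(ty+(1-t)y'\big)\,\D y\,\D y'\,\D t\le Cr^{d+1}\int_{B_r(0)}s .
\]
For the last step one integrates first over the variable whose coefficient is at least $\frac12$. This proves \eqref{eq:growth}.
\end{proof}

\begin{remark}\label{rem:hnw}
For $\alpha^0$ and $d\ge4$ one has $\cT(\psi)=\infty$ for every $\psi\in\cS\setminus0$. Indeed, $W=W(\psi,\psi)$ is real and non-zero, so $\int\chi W^2>0$ for some cut-off function $\chi$. Define $f$ by $f\circ\Gamma_0=\overline{(\chi W)^{y,\eta(y)}}$. It pairs with $\Gamma_{0*}W^{y,\eta(y)}$ to $\int\chi W^2$, and \eqref{eq:Gamma0} gives $\norm f_{H^1}^2\le Cr^{4-d}\log^2r$. So the integrand in \eqref{eq:tadpole} is at least $cr^{d-4}/\log^2r$ for large $r=|y|$.
\end{remark}

\section{Actions from Oscillating Symplectic Diffeomorphisms}
\label{sec:construction}

This section contains the main construction. Let $T$ be a diffeomorphism of $\R^d$ which preserves $\Theta$ and for which $|T(y)-y|$ is bounded. Put
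\[
\Gamma=\Gamma_0\circ T^{-1},\qquad\alpha_v(\Gamma(y))=\Gamma(y+v),\qquad\alpha_v=\id\text{ outside }B .
\]
By \eqref{eq:Gamma0}, the map $\tau=\Gamma\circ\Gamma_0^{-1}$ extends by the identity to a homeomorphism of $\R^d$, and $\alpha_v=\tau\circ\alpha_v^0\circ\tau^{-1}$. So $\alpha$ is a continuous action, smooth off $\partial B$, and its Poisson structure is again $\theta$. The pull-back by $\tau$ is an isomorphism $\mathcal A\to\mathcal A_0$, and $Q(\mathcal A)=Q_0(\mathcal A_0)$. This algebra contains the compact operators, since it contains $\Op(C_0^\infty(\R^d))$. As $T$ preserves volume,
\begin{equation}\label{eq:push}
\Gamma_*W=\Gamma_{0*}(W\circ T).
\end{equation}

\begin{theorem}\label{thm:main}
For every cone $\cK$ as above and every $\varepsilon>0$ there is such a diffeomorphism $T$ with the following properties:
\begin{enumerate}
\item $T(y)=y$ for $|y|\le1/\varepsilon$, and $|T(y)-y|\le\varepsilon$ for all $y$.
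\item For $f\in C_0^\infty(\R^d)$ the operator $Q(f)-Q_0(f)$ is compact, of norm at most $\varepsilon\norm f_{C^{k_0}(B)}$, where $k_0$ depends only on $d$. In particular, $Q(f)\in Q(\mathcal A)$.
\item $\Gamma_*$ maps $\cS(\R^d)$ continuously into $\cF$. For $\psi,\psi'\in\cS$ and $N\in\mathbb N_0$ there is $b\ge0$ such that for all $a\ge0$
\begin{equation}\label{eq:main}
\norm{\Gamma_*W(\psi'_z,\psi_w)}_N\le C_a\SP{z}^{-a}\SP{w}^{a+b}\qquad(z,w\in\R^d).
\end{equation}
The same holds with $z$ and $w$ interchanged on the right hand side.
\end{enumerate}
\end{theorem}

We start with the reason why oscillations in the directions of $\cK$ are invisible.

\begin{lemma}\label{lem:osc}
Let $\ell$ be a smooth real function near a compact set $L$, with $\D\ell(x)\in\operatorname{int}\cK\setminus0$ for $x\in L$. For smooth $g$ supported in $L$ and $|t|\ge1$,
\[
\norm{g\,\E^{\I t\ell}}_N\le C|t|^{-1}\norm g_{C^{N+d+1}} .
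\]
The constant is uniform for $\ell$ in a compact family.
\end{lemma}
\begin{proof}
Let $Z=\{k\in\cK:|k|\ge\frac12|t|\min_L|\D\ell|\}$. On $Z$ the weight in $\norm{\cdot}_N^2$ is at most $Ct^{-2}$, and we use Plancherel's theorem. Outside $Z$ we have $|t\,\D\ell(x)-k|\ge c(|t|+|k|)$ for all $x\in L$. Integrating by parts $M=N+d+1$ times, we bound the Fourier transform there by $C(|t|+|k|)^{-M}\norm g_{C^M}$, which suffices.
\end{proof}

The diffeomorphism $T$ will be an infinite product of the following building blocks. Fix $\chi\in C_0^\infty(B_2(0))$ with $\chi=1$ on $B_1(0)$. For a centre $c$, a unit covector $\xi$, an amplitude $0<\epsilon\le1$ and a frequency $\nu\ge1$, consider the time-one map of the vector field $\Theta\nabla H$, where
\[
H(y)=\epsilon\nu^{-1}\chi(y-c)\sin(\nu\xi\cdot y).
\]
Since $\xi\cdot\Theta\xi=0$, the variables $y$ and $\vartheta=\nu\xi\cdot y$ satisfy, with $h=1/\nu$,
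\begin{align*}
\dot y&=\epsilon\chi(y-c)\cos\vartheta\;\Theta\xi+\epsilon h\sin\vartheta\;\Theta\nabla\chi(y-c),\\
\dot\vartheta&=\epsilon\sin\vartheta\;\xi\cdot\Theta\nabla\chi(y-c).
\end{align*}
We regard this as a system on $\R^d\times\R/2\pi\mathbb Z$ with a parameter $h\in[0,1]$. Let $\sigma(y,\vartheta,h)$ be the $y$-component of its time-one map. Then the building block is
\begin{equation}\label{eq:block}
y\mapsto\sigma(y,\nu\xi\cdot y,1/\nu).
\end{equation}
We have $\sigma=y$ outside $B_2(c)$ and $|\sigma-y|\le C\epsilon$. Moreover,
\begin{equation}\label{eq:sigma}
\sigma(y,\vartheta,0)=y+\epsilon\chi(y-c)\cos\vartheta\;\Theta\xi+O(\epsilon^2)
\end{equation}
in every $C^k$-norm, uniformly in $c$ and $\xi$.

Choose a basis $\zeta_1,\dots,\zeta_d$ of covectors in the interior of $\cK$, and a large number $R$. For each $c\in d^{-1}\mathbb Z^d$ with $|c|\ge R$ and each $j\le d$, we take $\lceil\log|c|\rceil$ building blocks with the data
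\[
c,\qquad\xi=\frac{D\Gamma_0(c)^T\zeta_j}{|D\Gamma_0(c)^T\zeta_j|},\qquad\epsilon=|c|^{-2/3}.
\]
Enumerate all blocks as $T_1,T_2,\dots$, with data $c_i,\xi_i,\epsilon_i,\nu_i$. The frequencies $\nu_i$ will be chosen at the end. Write $\sigma_i(y,\vartheta_i)$ for the corresponding maps \eqref{eq:sigma}, and $B_i=B_3(c_i)$.

Within distance $1$ of a point $y$ with $|y|=r$, only $O(\log r)$ blocks act, and each moves points by $O(r^{-2/3})$. So for large $R$, any composition of maps $T_i^{\pm1}$ or $\sigma_i$ with distinct indices moves every point by less than $\min(\varepsilon,\frac12)$. It fixes the points with $|y|\le R-2$. Consequently
\[
T=T_1\circ T_2\circ\cdots,\qquad
\Sigma_i(\cdot,\vartheta)=\sigma_{i+1}(\cdot,\vartheta_{i+1})\circ\sigma_{i+2}(\cdot,\vartheta_{i+2})\circ\cdots\quad(i\ge0)
\]
are locally finite compositions. The map $T$ is a symplectic diffeomorphism, and it has property 1 of the theorem if $R\geq 2+1/\varepsilon$. The maps $\Sigma_i$ do not depend on the frequencies.

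\begin{lemma}\label{lem:Sigma}
We have
\[
\Sigma_i(y,\vartheta)=y+\sum_{j>i}\epsilon_j\chi(y-c_j)\cos\vartheta_j\;\Theta\xi_j+O(\SP y^{-1})=y+O(\SP y^{-1/2}).
\]
Both estimates may be differentiated in $y$ and in the angles. The constants depend on the order of differentiation, but not on $i$ or $R$.
\end{lemma}
\begin{proof}
A derivative of order $k$ involves at most $k$ angles, and we freeze the others. Write $\sigma_j=\id+u_j$. Near a point with $|y|=r$, the norms $\norm{u_j}_{C^{k+1}}$ add up to $\delta=O(r^{-2/3}\log r)$. We have
\[
\Sigma_i-\id=\sum_{j>i}u_j\circ\Sigma_j .
\]
If $r$ is large in terms of $k$, the chain rule and downward induction on $i$ give $\norm{\Sigma_i-\id}_{C^k}\le C_k\delta$ near $y$. Inserting this once more gives $\Sigma_i-\id=\sum_{j>i}u_j+O(\delta^2)$ in $C^k$. Now use \eqref{eq:sigma} and $\delta^2=O(r^{-1})$. For the remaining $r$ the number of factors is bounded.
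\end{proof}

In particular, $\Sigma_i(\cdot,\vartheta)$ is a diffeomorphism for large $R$. With normalized Haar measure for the angles, define
\[
U_iW=W\circ T_i,\qquad P_iW=\int W\circ\sigma_i\,\D\vartheta_i,\qquad P_{>i}W=\int W\circ\Sigma_i\,\D\vartheta,\qquad P=P_{>0}.
\]
Since $P_{>i-1}=P_{>i}P_i$, we have the locally finite telescoping sum
\begin{equation}\label{eq:telescope}
W\circ T=PW+\sum_iE_iW,\qquad E_i=P_{>i}(U_i-P_i)U_{i-1}\cdots U_1 .
\end{equation}
The next lemma shows that the averaged operator $P$ removes the long dipoles.

\begin{lemma}\label{lem:smoothing}
$P$ is continuous on $\cS(\R^d)$. Let $W\in\cS(\R^d)$ and $C_0\ge1$. In the region $C_0^{-1}|y_0|\le|\eta|\le C_0|y_0|$, every Schwartz seminorm of $PW^{y_0,\eta}$ is rapidly decreasing in $r=|y_0|$.
\end{lemma}
\begin{proof}
Continuity follows from Lemma~\ref{lem:Sigma}. At points $y$ with $|y-y_0|\ge r/2$, the second claim follows from the decay of $W$, because each derivative costs only a factor $O(r)$.

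Let $|y-y_0|\le r/2$ with $r$ large, and choose $c\in d^{-1}\mathbb Z^d$ with $|c-y|\le\frac12$. By \eqref{eq:Gamma0}, the vector $D\Gamma_0(c)\Theta\eta$ has length at least a constant times $|\eta|/(r\log^2r)$, while $|D\Gamma_0(c)^T\zeta_j|\le C/r$. As the $\zeta_j$ form a basis, one of the $d$ covectors $\xi$ used at $c$ has $|\eta\cdot\Theta\xi|\ge r/(C\log^2r)$. Thus $t=|c|^{-2/3}\eta\cdot\Theta\xi$ satisfies $|t|\ge r^{1/4}$.

Fix $n$. For large $r$ there are $n$ blocks with the data $(c,\xi)$. Call their angles $\vartheta'_1,\dots,\vartheta'_n$ and freeze the others. Since $\chi(y-c)=1$ and $|\eta|\SP y^{-1}$ is bounded, Lemma~\ref{lem:Sigma} gives
\[
\partial_y^\beta\big(W^{y_0,\eta}\circ\Sigma_0\big)=\E^{\I t(\cos\vartheta'_1+\dots+\cos\vartheta'_n)}\,g(\vartheta'),\qquad\norm g_{C^n}\le Cr^{|\beta|}.
\]
The van der Corput estimate $|\int\E^{\I t\cos\vartheta}g\,\D\vartheta|\le C|t|^{-1/2}\norm g_{C^1}$, applied in each of the $n$ angles, yields $|\partial^\beta PW^{y_0,\eta}(y)|\le Cr^{|\beta|-n/8}$. As $n$ is arbitrary, the claim follows.
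\end{proof}

Next we estimate the remaining terms in \eqref{eq:telescope}. Note that $E_i$ depends only on $\nu_1,\dots,\nu_i$.

\begin{lemma}\label{lem:error}
Let $R$ be sufficiently large, and fix $\nu_1,\dots,\nu_{i-1}$.
\begin{enumerate}
\item $E_iW$ is supported in $B_i$ and depends only on $W|_{B_i}$. Moreover,
\[
\norm{\Gamma_{0*}E_iW}_N\le C\nu_i^{-1}\norm W_{C^{N+d+3}(B_i)}
\]
with $C$ independent of $\nu_i$ and $W$.
\item On $L^2(B_i)$ we have $\norm{E_i}\le2$ and $E_i^t1=0$, where $E_i^t$ is the transpose. As $\nu_i\to\infty$, $E_i\to0$ in the weak operator topology.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $U_i-P_i$ is localized in $B_2(c_i)$, and the other factors move points by less than $\frac12$. This gives the first assertion. Put $\tilde W=U_{i-1}\cdots U_1W$, and expand $\tilde W(\sigma(y,\vartheta,h))$ in a Fourier series in $\vartheta$. By \eqref{eq:block},
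\begin{equation}\label{eq:fourier}
(U_i-P_i)\tilde W=\sum_{n\in\mathbb Z}g_n(y)\,\E^{\I n\nu_i\xi_i\cdot y},
\end{equation}
where $g_0$ is the difference of the zeroth coefficients at $h=1/\nu_i$ and $h=0$. The $g_n$ are supported in $B_2(c_i)$ and satisfy
\[
\norm{g_0}_{C^k}\le C\nu_i^{-1}\norm W_{C^{k+1}(B_i)},\qquad\norm{g_n}_{C^k}\le Cn^{-2}\norm W_{C^{k+2}(B_i)}\quad(n\ne0).
\]
Now apply $\Gamma_{0*}P_{>i}$. The term $n=0$ obeys the required bound. Each other term becomes an average over finitely many angles of functions as in Lemma~\ref{lem:osc}, with $t=n\nu_i$ and
\[
\ell(x)=\xi_i\cdot\Sigma_i(\Gamma_0^{-1}(x),\vartheta).
\]
At $x=\Gamma_0(y)$ with $y\in\overline{B_i}$, the covector $\D\ell$ is a positive multiple of $M^T\zeta_j$ for some $j$, where
\[
M=D\Gamma_0(c_i)\,D\Sigma_i(y)\,D\Gamma_0(y)^{-1}=1+O(|c_i|^{-1/2}\log^2|c_i|)
\]
by \eqref{eq:Gamma0} and Lemma~\ref{lem:Sigma}. For large $R$, independently of $i$, this lies in $\operatorname{int}\cK\setminus0$. Lemma~\ref{lem:osc} and summation over $n$ prove part 1.

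The $U_j$ are unitary on $L^2$ and preserve integrals. By the expansion \eqref{eq:fourier} and the Riemann-Lebesgue lemma, $U_j\to P_j$ weakly as $\nu_j\to\infty$. So the $P_j$ are contractions which preserve integrals. Only finitely many factors act in $E_i$, and part 2 follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Choice of the frequencies.} For $f$ in the unit ball of $C^1(B)$, put $F=f\circ\Gamma_0$ and $A_i(f)=\Op(E_i^tF)$. By \eqref{eq:Gamma0} and Lemma~\ref{lem:error},
\begin{equation}\label{eq:Ai}
\norm{A_i(f)}\le C\norm{E_i^t(F-F(c_i))}_{L^2}\le C/|c_i| ,
\end{equation}
with $C$ independent of $i$ and of the frequencies. The functions $F|_{B_i}$ form a relatively compact subset of $L^2(B_i)$. For a unit vector $\psi\in\cS$, the map $G\mapsto\Op(G)\psi$ from $L^2(B_i)$ to $\mathcal H$ is Hilbert-Schmidt. Indeed, by \eqref{eq:dipole} and \eqref{eq:resolution} it has a kernel of modulus $|W(\psi,\psi)(y-z/2)|$. Since $E_i^t\to0$ weakly, it follows that $A_i(f)\psi\to0$ in norm as $\nu_i\to\infty$, uniformly in $f$. The same holds for $A_i(f)^*=A_i(\bar f)$.

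We now choose the $\nu_i$ inductively, together with projections $0=\Pi_0\le\Pi_1\le\cdots$ onto finite initial segments of the Hermite basis. First take $\nu_i$ so large that
\begin{equation}\label{eq:choice}
\norm{\Gamma_{0*}E_iW}_N\le2^{-i}\E^{-|c_i|}\norm W_{C^{N+d+3}(B_i)}\qquad\text{for }N\le i,
\end{equation}
and that $\norm{A_i(f)\Pi_{i-1}}+\norm{\Pi_{i-1}A_i(f)}\le2^{-i}/R$ for all $f$. The $A_i(f)$ then form a relatively compact set of Hilbert-Schmidt operators. So we can choose $\Pi_i$ with $\norm{A_i(f)-\Pi_iA_i(f)\Pi_i}\le2^{-i}/R$ for all $f$.

\emph{Property 2.} Transposing \eqref{eq:telescope} gives
\[
f\circ\Gamma=F\circ T^{-1}=P^tF+\sum_iE_i^tF\qquad\text{in }\cS'(\R^d).
\]
With $\Delta_i=\Pi_i-\Pi_{i-1}$ we have $\norm{A_i(f)-\Delta_iA_i(f)\Delta_i}\le2^{1-i}/R$. The $\Delta_i$ are mutually orthogonal. Hence by \eqref{eq:Ai} the series $\sum_iA_i(f)$ converges in norm to a compact operator of norm at most $C/R$. Furthermore,
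\[
P^tF=\int(F\circ\Sigma_0^{-1})\,|\det D\Sigma_0^{-1}|\,\D\vartheta .
\]
By Lemma~\ref{lem:Sigma}, $|\partial^\beta(P^tF-F)|\le C_\beta\SP y^{-1/2}\norm f_{C^{|\beta|+1}(B)}$, and $P^tF-F$ vanishes for $|y|\le R-2$. By the Calder\'on-Vaillancourt theorem, $\Op(P^tF-F)$ has norm at most $CR^{-1/2}\norm f_{C^{k_0}(B)}$. It is compact, being a norm limit of operators with compactly supported symbols. All constants are independent of $R$, so property 2 holds for large $R$.

\emph{Property 3.} The sum \eqref{eq:telescope} converges in $L^1$ for $W\in\cS(\R^d)$. By \eqref{eq:push} and \eqref{eq:choice}, for each $N$,
\[
\norm{\Gamma_*W}_N\le\norm{\Gamma_{0*}PW}_N+C\sup_i\E^{-|c_i|}\norm W_{C^{N+d+3}(B_i)} .
\]
So $\Gamma_*:\cS(\R^d)\to\cF$ is continuous. We apply this inequality to $W^{y,\eta}$ as in \eqref{eq:dipole}. If $|w|\ge|z|/2$, continuity gives a bound $C\SP w^b$, and \eqref{eq:main} follows. If $|w|\le|z|/2$, then $|y|$, $|\eta|$ and $|z|$ are comparable. The first term is then rapidly decreasing in $z$ by Lemma~\ref{lem:smoothing}. For every $M$ the second term is at most
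\[
C_M\SP\eta^{N+d+3}\sup_i\E^{-|c_i|}\SP{c_i-y}^{-M}\le C'_M\SP z^{N+d+3-M}.
\]
This proves \eqref{eq:main}. The last assertion follows by complex conjugation.
\end{proof}

A first consequence is a multiplication of distributions. In the pointwise product one must exclude opposite covectors in the wave front sets \cite{hormander}. Here it suffices that the wave front sets miss one fixed cone.

\begin{corollary}
Let $u\in\mathcal D'(\R^d)$ have no covector of $\cK$ in its wave front set. Then $\SP{\psi',Q(u)\psi}=u(\Gamma_*W(\psi',\psi))$ defines an operator $Q(u):\cS\to\cS$. These operators generate an associative $^*$-algebra.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:extension} and \eqref{eq:main}, $\SP{\psi'_z,Q(u)\psi}$ is rapidly decreasing in $z$. The formal adjoint of $Q(u)$ is $Q(\bar u)$.
\end{proof}

\begin{remark}
Properties 1 and 3 hold with the same $T$ for all multiples $\hbar\Theta$, $\hbar\neq0$, since we only used that $|\eta|$ and $|y|$ are comparable. By property 1, $Q(f)=Q_0(f)$ for all $f$ supported in $\Gamma_0(B_{1/\varepsilon}(0))$. By property 2, $\norm{Q(f(\lambda\,\cdot))-f(0)}=O(\lambda)$ for smooth $f$. So the pointwise product is recovered when the noncommutative ball is shrunk to a point.
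\end{remark}

\section{Quantum Fields on Locally Noncommutative Spacetimes}
\label{sec:fields}

We now apply Theorem~\ref{thm:main} to quantum fields. Let $\cK=\{k:|k_0|\le\frac12|\vec k|\}$, so that all non-zero covectors in $\cK$ are spacelike. Fix $T$ as in the theorem and a unit vector $\psi\in\cS$. Put $g_{z,w}=\Gamma_*W(\psi_z,\psi_w)$, and let $g^p_{z,w}$ be its translate by $p$. The product $\star_p$ and the state $\omega_p$ are the translates of $\star$ and $\omega$. For smooth functions $\phi_l$, understood as elements of $Q(\mathcal A)$ by property 2, the identity \eqref{eq:resolution} gives
\begin{equation}\label{eq:product}
\omega_p(\phi_1\star_p\cdots\star_p\phi_n)=\int\phi_1(g^p_{z_0,z_1})\cdots\phi_n(g^p_{z_{n-1},z_n})\,Dz_1\cdots Dz_{n-1},
\end{equation}
where $z_0=z_n=0$ and $\phi(g)=\int\phi g$. This is a composition of integral kernels, and we use the same formula for fields. For a polynomial $\mathsf P$ we write $V(p)=\omega_p(\mathsf P_{\star}(\phi))$ for the corresponding linear combination of star powers.

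\begin{lemma}\label{lem:nuclear}
For all $n$ and $N$,
\[
\int\norm{g_{z_0,z_1}}_N\cdots\norm{g_{z_{n-1},z_n}}_N\,Dz_1\cdots Dz_{n-1}<\infty .
\]
\end{lemma}
\begin{proof}
Bound the $l$-th factor by $C\SP{z_l}^{-a_l}\SP{z_{l-1}}^{a_l+b}$, with $a_n=0$ and $a_{l-1}=a_l+b+d+1$.
\end{proof}

\begin{theorem}\label{thm:wightman}
In every Wightman theory on $d$-dimensional Minkowski spacetime, the expressions \eqref{eq:product}, for arbitrary fields $\phi_l$ of the theory, define operators on a common invariant dense domain $\mathcal D$ which contains the vacuum $\Omega$. They have the following properties:
\begin{enumerate}
\item They are the strong limits on $\mathcal D$ of the same expressions in the mollified fields $\phi_l*\rho_\epsilon$, for any mollifier.
\item They are translation covariant, and their products are strongly continuous on $\mathcal D$ in the points $p$. For Bose fields they commute if the closed unit balls around the two points are spacelike separated.
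\item For a Hermitian field $\phi$ and a real polynomial $\mathsf P$, the operator $V(p)$ is symmetric and $V(p)\ge\inf\mathsf P$.
\item Let $V(p)$ be any symmetric linear combination of operators \eqref{eq:product}, and let $\lambda\in C_0^\infty(\R^d)$ be real. Then every term of the Dyson series
\[
\sum_{n\ge0}(-\I)^n\int_{p_1^0>\dots>p_n^0}\lambda(p_1)\cdots\lambda(p_n)\,V(p_1)\cdots V(p_n)\,\D p_1\cdots\D p_n
\]
maps $\mathcal D$ into itself, and the series is formally unitary.
\end{enumerate}
\end{theorem}
\begin{proof}
By the spectrum condition, the Fourier transform of an $n$-point function is supported in the closed cone where all sums $k_l+\dots+k_n$ are causal or zero. The wave front set contains only covectors from this cone \cite[Lemma~8.1.7]{hormander}. The last non-zero entry of such a covector is causal, so the covector is not in $\cK^n$. Lemma~\ref{lem:extension}, applied to the $2n$-point function, gives
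\begin{equation}\label{eq:wbound}
\norm{\phi_1(g_1)\cdots\phi_n(g_n)\Omega}\le C\norm{g_1}_N\cdots\norm{g_n}_N
\end{equation}
for test functions supported in a given compact set, with $N$ depending on the fields. So these vectors are defined for $g_l\in\cF$. Let $\mathcal D$ be spanned by the Bochner integrals
\[
\int\phi_1(g_1(s))\cdots\phi_n(g_n(s))\Omega\;\D\varrho(s),
\]
where the $g_l(s)\in\cF$ are measurable families supported in a common compact set and $\int\prod_l\norm{g_l(s)}_N\,\D|\varrho|(s)<\infty$ for all $N$. This space is dense, as $\Omega$ is cyclic. By Lemma~\ref{lem:nuclear}, the expressions \eqref{eq:product} act on such integrals by concatenation. The action is well defined on $\mathcal D$, because each of them has a formal adjoint of the same form.

Parts 1 and 2 follow from \eqref{eq:wbound} by dominated convergence, using the properties of mollification and translation on $\cF$. The commutativity is inherited from the mollified fields.

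For part 3, symmetry follows from $\overline{g_{z,w}}=g_{w,z}$. If $\mathsf P$ is bounded below, write $\mathsf P-\inf\mathsf P=\overline{\mathsf R}\mathsf R$ with a complex polynomial $\mathsf R$. Let $\mathsf R(z)$ be the expression \eqref{eq:product} for $\mathsf R_\star(\phi)$ with the endpoint $z_0=z$ left free. Its constant term is $\mathsf R(0)\SP{\psi_z,\psi}$, where $\mathsf R(0)$ now denotes the value of the polynomial. Fubini's theorem and \eqref{eq:resolution} give
\[
\SP{\Psi,(V(p)-\inf\mathsf P)\Psi}=\int\norm{\mathsf R(z)\Psi}^2Dz\ge0\qquad(\Psi\in\mathcal D).
\]

For part 4, include the variables $p_l$ in the parameter $s$. Formal unitarity is the usual identity between integrals over simplices.
\end{proof}

\begin{remark}
The existence of the products \eqref{eq:product} carries over to curved spacetimes. Transport $B$ to a neighbourhood of $p$ by normal coordinates for an orthonormal frame, scaled so that $\cK$ stays spacelike. Suppose that the $n$-point functions satisfy the microlocal spectrum condition of \cite{bfk}, as they do for Wick polynomials of the free scalar field in a quasi-free Hadamard state. Then the first non-zero entry of every covector in their wave front sets is causal. So Lemma~\ref{lem:extension} again yields \eqref{eq:wbound}.
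\end{remark}

We turn to the Euclidean theory, for which only the norm $\norm\cdot_0$ is needed. Let $\mu$ be the Gaussian measure with covariance $(-\Delta+m^2)^{-1}$, $m>0$. Let $\mathsf P$ be a real polynomial of degree $q\ge4$ which is bounded below. We average the orientation of the noncommutative ball and set, for bounded measurable $\Lambda\subseteq\R^d$,
\[
V_\Lambda=\int_\Lambda\D p\int_{\mathrm O(d)}\D O\;\omega\big(\mathsf P_\star(\phi(p+O\,\cdot))\big),\qquad
\D\mu_{\Lambda}=Z_\Lambda^{-1}\E^{-\lambda V_\Lambda}\,\D\mu .
\]

\begin{theorem}\label{thm:euclid}
The interaction $V_\Lambda$ lies in $L^t(\mu)$ for all $t<\infty$, is the limit of its mollified versions, and satisfies $V_\Lambda\ge|\Lambda|\inf\mathsf P$. There are $\lambda_0,\gamma>0$ such that for $0\le\lambda\le\lambda_0$:
\begin{enumerate}
\item The truncated Schwinger functions of $\mu_\Lambda$ converge as $\Lambda$ exhausts $\R^d$. The limits $S_n^T$ are Euclidean invariant.
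\item $S_n^T$ is a smooth function of $\lambda\in[0,\lambda_0]$. For test functions $h_l$ supported in $B_1(p_l)$,
\[
|\partial_\lambda^kS_n^T(h_1,\dots,h_n)|\le C_{n,k}\,\E^{-\gamma\diam\{p_1,\dots,p_n\}}\prod_l\norm{h_l}_0 .
\]
In particular, the unrenormalized perturbation series is finite in each order and asymptotic.
\item $S_q^T\neq0$ for all sufficiently small $\lambda>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\norm{\phi(g)}_{L^t(\mu)}\le C_t\norm g_0$. So Lemma~\ref{lem:nuclear} and H\"older's inequality give integrability and convergence of the mollified versions. For a real smooth $f$ the operator $Q(f)$ is bounded and self-adjoint, whence $\omega(\mathsf P_\star(f))\ge\inf\mathsf P$. This gives the lower bound. We may therefore assume $\mathsf P\ge0$.

Let $V_j$ be the contribution of $\Lambda\cap(j+[0,1)^d)$ for $j\in\mathbb Z^d$. Splitting the $g_{z,w}$ into real and imaginary parts and normalizing, we see from Lemma~\ref{lem:nuclear} that the $V_j$ are non-negative cell polynomials of bounded size, in the sense of the appendix. So Proposition~\ref{prop:cluster} applies uniformly in $\Lambda$. The $k$-th derivative in $\lambda$ of a truncated function is
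\[
(-1)^k\sum_{j_1,\dots,j_k}\SP{\phi(h_1);\dots;\phi(h_n);V_{j_1};\dots;V_{j_k}} .
\]
It obeys the bound in part 2, after halving the decay rate. For two regions $\Lambda,\Lambda'$, interpolate linearly between the two interactions. The derivative in the interpolation parameter inserts one more cell polynomial, located where the regions differ. Hence the truncated functions and all their $\lambda$-derivatives converge uniformly on $[0,\lambda_0]$, independently of the exhaustion. As $V_\Lambda$ is covariant under Euclidean motions, the limits are invariant. This proves parts 1 and 2.

For part 3, take $h=(-\Delta+m^2)f$ with a real $f\in C_0^\infty(\R^d)$ equal to $1$ on $B_2(0)$. Let $c_q>0$ be the leading coefficient of $\mathsf P$. At $\lambda=0$ we have $S_q^T=0$, and Gaussian integration by parts gives
\[
\partial_\lambda S_q^T(h,\dots,h)\big|_{\lambda=0}=-q!\,c_q\int\D p\int\D O\;\norm{Q(f(p+O\,\cdot))^{q/2}\psi}^2 .
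\]
The integrand equals $1$ for $|p|<1$, so the derivative is negative.
\end{proof}

By part 2, the Fourier transform of $S_n^T$ is the momentum conserving $\delta$-function times a function which is analytic in a complex neighbourhood of all real momenta. The same holds in each order of perturbation theory. So there is no UV/IR mixing.

\begin{remark}
For $d\ge4$, Remark~\ref{rem:hnw} and Theorem~\ref{thm:euclid} exhibit two conjugate actions with the same Poisson structure and the same $C^*$-algebra, one with a divergent and one with a finite field theory. A dynamical theory of locally noncommutative spacetimes will therefore have to determine the action and not only $\theta$. Several questions remain. We do not know whether the finite action can be chosen H\"older continuous. We do not claim reflection positivity for the Euclidean models, nor an adiabatic limit or exact causality for the Dyson series. Gauge theories would require a comparison of the products $\star_p$ at different points, which we have not attempted.
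\end{remark}

\appendix

\section{A Cluster Expansion for Cell Polynomials}

The argument of this appendix is the usual single-scale cluster expansion, see e.g.~\cite{ar}. We include it because our interactions are not functions of a smooth field.

A \emph{cell polynomial} of degree at most $q$ at $j\in\mathbb Z^d$ is a random variable
\[
F=\sum_{n\le q}\int\phi(g_1(s))\cdots\phi(g_n(s))\,\D\varrho_n(s),
\]
where the $g_l(s)$ are measurable families of real functions supported in $B_{d+1}(j)$ with $\norm{g_l(s)}_0\le1$, and the $\varrho_n$ are finite complex measures. Its \emph{size} is the sum of the total variations of the $\varrho_n$. For two such functions $g,g'$ at the sites $i,j$ we have
\begin{equation}\label{eq:cov}
\Big|\int\phi(g)\phi(g')\,\D\mu\Big|\le C_0\,\E^{-m|i-j|/2},
\end{equation}
since the covariance is bounded on $H^{-1}$ and has a smooth, exponentially decaying kernel off the diagonal.

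\begin{proposition}\label{prop:cluster}
For given $q$ and $M$ there is $\lambda_0>0$ with the following property. Let $V_j\ge0$ be finitely many cell polynomials at distinct sites $j$, of degree at most $q$ and size at most $M$. For $0\le\lambda\le\lambda_0$ and cell polynomials $F_l$ at $j_l$, the truncated expectation for the normalized measure proportional to $\E^{-\lambda\sum V_j}\D\mu$ satisfies
\[
|\SP{F_1;\dots;F_n}|\le C\,\E^{-\frac m8\diam\{j_1,\dots,j_n\}} .
\]
Here $C$ depends only on $d,m,q,M,n$ and on the degrees and sizes of the $F_l$.
\end{proposition}
\begin{proof}
For small complex $t_l$, put $f_j=\E^{-\lambda V_j}\prod_{l:j_l=j}(1+t_lF_l)-1$ and $Z(t)=\int\prod_j(1+f_j)\,\D\mu$. The truncated expectation is $\partial_{t_1}\cdots\partial_{t_n}\log Z$ at $t=0$. For a finite non-empty set $Y$ of sites, let $\kappa(Y)$ be the joint cumulant of $(f_j)_{j\in Y}$ under $\mu$. Then
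\[
Z(t)=\sum_{\{Y_a\}\text{ disjoint}}\ \prod_a\kappa(Y_a).
\]
The forest formula \cite{bk,ar} gives
\[
\kappa(Y)=\sum_{\mathsf t}\int_{[0,1]^{\mathsf t}}\D s\;\mathbb E_{\mathsf t,s}\Big[\prod_{\{i,j\}\in\mathsf t}\Big\langle\frac{\delta}{\delta\phi_i},(-\Delta+m^2)^{-1}\frac{\delta}{\delta\phi_j}\Big\rangle\prod_{j\in Y}f_j(\phi_j)\Big].
\]
Here $\mathsf t$ runs through the trees on $Y$, and the $\phi_j$ are jointly Gaussian copies of $\phi$ whose mutual covariances are multiplied by numbers in $[0,1]$. Each $\phi_j$ has law $\mu$, so $V_j(\phi_j)\ge0$ almost surely. The formula holds for polynomials in finitely many modes. It extends to the $f_j$ by density, since these have Malliavin derivatives of all orders in all $L^t$, $t<\infty$.

Let $k_j$ be the degree of $j$ in $\mathsf t$. By the Leibniz rule, the $k_j$-th derivative of $f_j$ is an integral of tensors $g_1\otimes\cdots\otimes g_{k_j}$. The coefficients are bounded by monomials of degree $n_j\le C(k_j+1)$ in variables $|\phi_j(g)|$, and the measure has total variation at most $\delta_jC^{k_j+1}k_j!$. Here we split $f_j$ into $\E^{-\lambda V_j}-1$ and the rest. For the first part $\delta_j=\lambda$ and the constants depend only on $q,M$. For the rest $\delta_j=\sum|t_l|$, and the constants depend also on the $F_l$.

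Let $(X_j)$ be a centred Gaussian family whose covariance is the right hand side of \eqref{eq:cov}. By the Cauchy-Schwarz inequality and Wick's theorem, the expectation of the product of the monomials is at most
\[
\Big(\mathbb E\prod_jX_j^{2n_j}\Big)^{1/2}\le\Big(\prod_j(2n_j)!\;\mathbb E\prod_j\cosh X_j\Big)^{1/2}\le C^{|Y|}\prod_j(2n_j)!^{1/2}.
\]
Each edge of the tree contributes a factor \eqref{eq:cov}. The neighbours of $j$ in $\mathsf t$ are distinct lattice points, so their distances from $j$ add up to at least $ck_j^{1+1/d}$. Half of the exponential decay therefore absorbs all factorials, and
\[
|\kappa(Y)|\le\beta^{|Y|}\sum_{\mathsf t}\prod_{\{i,j\}\in\mathsf t}\E^{-m|i-j|/4},\qquad\beta=C\lambda+C'\sum_l|t_l| ,
\]
where $C$ does not depend on the $F_l$. By Cayley's formula, for small $\beta$ and every site $j$,
\[
\sum_{Y\ni j}|\kappa(Y)|\,\E^{|Y|+\frac m8\diam Y}\le\sum_{k\ge1}\frac{k^{k-2}}{(k-1)!}(\E\beta)^kC^{k-1}\le1 .
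\]
This is the condition of Koteck\'y and Preiss \cite{kp}. By their theorem, $\log Z$ is an absolutely convergent sum over clusters $\{Y_a\}$ of overlapping sets. The terms for the clusters containing a given site, weighted by $\exp(\frac m8\sum_a\diam Y_a)$, have absolute sum at most one. Only clusters containing all the $j_l$ contribute to $\partial_{t_1}\cdots\partial_{t_n}\log Z$. Cauchy's estimate in the $t_l$ completes the proof.
\end{proof}

\end{document}
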